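\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\widehat{\mathbb C}}
\newcommand{\cP}{\mathcal P}
\newcommand{\Chol}{\mathscr C^1_{\mathrm{hol}}}
\newcommand{\om}{\omega}
\newcommand{\bu}{\mathbf u}
\newcommand{\IM}{\operatorname{Im}}
\newcommand{\RE}{\operatorname{Re}}
\newcommand{\mean}[1]{\langle #1\rangle}

\begin{document}

\title[The $\mathscr C^1$-holomorphy of Mather's $\beta$-function]{A short proof of the $\mathscr C^1$-holomorphy of Mather's $\beta$-function for standard-like twist maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

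\begin{abstract}
Carminati, Marmi, Sauzin and Sorrentino showed that Mather's $\beta$-function of a small analytic standard-like twist map, restricted to a set of Diophantine frequencies, has a $\mathscr C^1$-holomorphic extension. We give a short proof that uses no KAM theorem. The extension is an explicit series of rational functions, whose terms are bounded by one induction. The perturbation may be of order $M^{-2}$ instead of $M^{-8}$, where $M$ is the Diophantine constant.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the \emph{minimal average action}, or \emph{Mather's $\beta$-function}, of a standard-like twist map. This convex function of the rotation number is differentiable at the irrationals and typically has a corner at each rational \cite{Mather90}. Nevertheless, when the map is analytic and nearly integrable, the restriction of $\beta$ to a Diophantine set extends to a $\mathscr C^1$-holomorphic function on a closed set of complex frequencies. This is the main theorem of Carminati, Marmi, Sauzin and Sorrentino \cite{CMSS}.

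Their proof averages the action over the complexified invariant curves of Carminati, Marmi and Sauzin \cite{CMS}, and the difficulty lies in constructing these curves. In \cite{CMS} the Newton scheme of Levi and Moser \cite{LM} is carried out in a scale of Banach algebras of vector-valued $\mathscr C^1$-holomorphic functions, so difference quotients in the frequency must be followed through every inversion, product and composition. Helfter \cite{Helfter} has recently developed this method to obtain $\mathscr C^\infty$-holomorphy and holomorphic dependence on the potential. Fierobe, Kaloshin and Trujillo \cite{FKT} treat billiard-like maps, also by a KAM iteration.

Our aim is to prove the theorem of \cite{CMSS} from scratch by a more elementary argument, which rests on three observations.
\begin{itemize}
\item[a)] Multiply the $k$-th Fourier mode of the perturbation by $t^{|k|}$. Then $\beta(\om)-\om^2/2$ has a formal expansion $\sum\Phi_nt^n$ in which $\Phi_n$ is a \emph{rational} function of $e^{2\pi i\om}$, with poles only at roots of unity of order at most $n$.
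\item[b)] The $n$-th coefficient of the formal invariant curve is controlled, up to a power of $n$, by the first $n/2$ coefficients. An induction on $n$ turns this into exponential decay.
\item[c)] The resulting bound on $\Phi_n$ holds on a neighbourhood of the frequency set whose width is a negative power of $n$. Regularity of the sum at $t=1$ is then a consequence of Cauchy's inequality.
\end{itemize}
The induction involves only finite sums at one fixed frequency, real or complex. There is no sequence of corrected approximate solutions and no quadratic remainder to estimate, and $\mathscr C^1$-holomorphic functions enter only at the end.

Several ingredients are borrowed. The factorization behind b) is that of \cite{LM}. The vanishing of the mean in Lemma~\ref{lem:formal}, and the idea that solving a difference equation widens the strip of analyticity by an amount proportional to $|\IM\om|$, are both used in \cite{CMS}. It is classical that a linearized equation doubles the number of known terms of a formal series. The closest use of this fact that we know is by Bustamante and de la Llave \cite{BL}, who run a Newton method on Lindstedt series to obtain Gevrey bounds in weakly dissipative systems. The calibration in Proposition~\ref{prop:beta} is also classical (see \cite{MF,Siburg}). What we add is the combination a)--c). For real frequencies, other ways of avoiding the Newton iteration are known, namely tree expansions with cancellations \cite{CF,Eliasson} and paradifferential calculus \cite{AS}; we need neither.

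Section~\ref{sec:AM} recalls the two facts about $\beta$ that we quote, and Section~\ref{sec:statement} states the theorem. Section~\ref{sec:inter} contains the formal solution and the induction, and Section~\ref{sec:proof} completes the proof. An elementary summation lemma is proved in the appendix.

\section{A synopsis of Aubry--Mather theory for standard-like maps}\label{sec:AM}

Let $g$ be a real analytic $1$-periodic function of zero mean, and let $G$ be its primitive of zero mean. The \emph{standard-like twist map}
\[
T_g(x,y)=\big(x+y+g(x),\,y+g(x)\big)
\]
has the generating function $h(x,x')=\frac12(x'-x)^2+G(x)$. A real sequence $(x_j)_{j\in\Z}$ is a \emph{minimal configuration} if each of its finite segments minimizes $\sum h(x_j,x_{j+1})$ among the segments with the same length and end-points. It has \emph{rotation number} $\om$ if $x_j/j\to\om$ as $|j|\to\infty$. We use the following classical results.
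\begin{itemize}
\item[(A)] For every $\om\in\R$ there are minimal configurations of rotation number $\om$. The limit
\[
\beta(\om)=\lim_{N\to\infty}\frac1{2N}\sum_{-N\le j<N}h(x_j,x_{j+1})
\]
exists and is the same for all of them \cite{MF,Siburg}.
\item[(B)] The function $\beta$ is differentiable at every irrational number \cite{Mather90}.
\end{itemize}

\section{Statement of the main result}\label{sec:statement}

We keep the notation of \cite{CMSS}. Fix $\tau>0$ and put $E(\om)=e^{2\pi i\om}$. For $M>2\zeta(1+\tau)$, let
\begin{align*}
A_M^\R&=\big\{\om\in\R : |\om-l/k|\ge M^{-1}k^{-2-\tau}\text{ for all }l\in\Z,\ k\ge1\big\},\\
A_M^\C&=\big\{\om\in\C : |\IM\om|\ge|\om_*-\RE\om|\text{ for some }\om_*\in A_M^\R\big\},\\
K_M&=E(A_M^\C)\cup\{0,\infty\}\subset\PP .
\end{align*}
The complement of $A_M^\R$ in $[0,1]$ has measure at most $2\zeta(1+\tau)/M<1$, so $A_M^\R$ is not empty. The set $A_M^\C$ is closed and perfect, and it is invariant under $\om\mapsto\om+1$, $-\om$, $\bar\om$.

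Let $X\subset\C$ be closed and perfect. A bounded continuous function $\psi\colon X\to\C$ belongs to $\Chol(X)$ if the difference quotient
\[
\Omega\psi(z,z')=\frac{\psi(z')-\psi(z)}{z'-z}
\]
extends to a bounded continuous function on $X\times X$. Its derivative is then $\psi'(z)=\Omega\psi(z,z)$. A function $\psi$ on $K_M$ belongs to $\Chol(K_M)$ if both $\psi(q)$ and $\psi(1/q)$ belong to $\Chol(K_M\cap\C)$; note that $K_M$ is invariant under $q\mapsto1/q$. Finally, $\|g\|_{R}$ is the supremum of $|g|$ on the strip $S_R=\{|\IM z|<R\}$.

\begin{theorem}\label{th:main}
For every $R_1>0$ there is $c_0=c_0(\tau,R_1)>0$ with the following property. Let $M>2\zeta(1+\tau)$, and let $g$ be real analytic, $1$-periodic, of zero mean and holomorphic on $S_{R_1}$, with
\begin{equation}\label{eq:small}
M^2\|g\|_{R_1}\le c_0 .
\end{equation}
Then there is $\Phi_\beta^\C\in\Chol(A_M^\C)$ such that $\beta_\C(\om)=\om^2/2+\Phi_\beta^\C(\om)$ coincides with $\beta$ on $A_M^\R$. In addition:
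\begin{itemize}
\item[(i)] $\beta_\C'=\beta'$ on $A_M^\R$;
\item[(ii)] $\Phi_\beta^\C$ is even and $1$-periodic, and $\overline{\Phi_\beta^\C(\om)}=\Phi_\beta^\C(\bar\om)$;
\item[(iii)] $\Phi_\beta^\C=\tilde\Phi\circ E$ with $\tilde\Phi\in\Chol(K_M)$. In particular $\Phi_\beta^\C$ is defined for $|\IM\om|\ge\frac12$ and has limits as $\IM\om\to\pm\infty$.
\end{itemize}
\end{theorem}

The hypothesis in \cite[Theorem~3]{CMSS} is $1<\frac{M}{2\zeta(1+\tau)}<(c/\|g\|_{R_1})^{1/8}$. With $c=c_0\,(2\zeta(1+\tau))^{-2}$ it implies \eqref{eq:small}, so Theorem~\ref{th:main} contains that result. As observed in \cite{CMSS}, the extension is unique by the quasianalyticity theorem of \cite{MS}; our proof does not use that theorem.

We measure the small divisors by
\[
d_k(q)=\frac{|q^k-1|}{\max(1,|q|^k)}=d_k(1/q),\qquad k\ge1,
\]
with $d_k(\infty)=1$, and we introduce the decreasing open sets
\[
W_n=\Big\{q\in\PP : d_k(q)>\frac1{2Mk^{1+\tau}}\text{ for }1\le k\le n\Big\}.
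\]
The following lemma, proved in the appendix, reduces $\mathscr C^1$-holomorphy to a bound in the supremum norm.

\begin{lemma}\label{lem:sum}
We have $K_M\subset W_n$ for all $n$. Let $\sigma>0$ and, for $n\ge1$, let $\psi_n$ be holomorphic on $W_n$, with $\psi_n(1/q)=\psi_n(q)$ and $|\psi_n|\le e^{-\sigma n}$. Then $\psi=\sum\psi_n$ belongs to $\Chol(K_M)$, the function $\psi\circ E$ belongs to $\Chol(A_M^\C)$, and both may be differentiated term by term.
\end{lemma}

\section{Intermediate results}\label{sec:inter}

An invariant curve of frequency $\om$ corresponds to a $1$-periodic solution of
\begin{equation}\label{eq:curve}
\bu(\theta+\om)-2\bu(\theta)+\bu(\theta-\om)=g\big(\theta+\bu(\theta)\big).
\end{equation}
We solve a graded version of this equation formally, and then estimate the coefficients. In this section $\om\in\C\setminus\Q$ and $q=E(\om)$.

\subsection{The formal solution}
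Put $e_k(\theta)=e^{2\pi ik\theta}$, and let $\cP$ be the algebra of formal series
\[
f=\sum_{m\ge0}\ \sum_{|k|\le m}f_{m,k}\,t^me_k,\qquad f_{m,k}\in\C .
\]
``Degree'' will mean degree in $t$. We write $f'=\partial_\theta f$, and $\mean f\in\C[[t]]$ for the mean in $\theta$. Let
\[
f^\pm(\theta)=f(\theta\pm\om/2),\qquad \nabla f=f^+-f^- .
\]
Then $\nabla e_k=2i\sin(\pi k\om)e_k$, the operator $\nabla^2$ is the second difference in \eqref{eq:curve}, and $\mean{f_1\nabla f_2}=-\mean{f_2\nabla f_1}$.

For $F=\sum_{k\ne0}\hat F_ke_k$ (in practice $G$, $g$ or $g'$) and $u\in t\cP$, the graded version of $F(\theta+u)$ is
\begin{equation}\label{eq:comp}
F[u]=\sum_{k\ne0}\hat F_k\,t^{|k|}e_k\exp(2\pi iku)\in t\cP .
\end{equation}
Its coefficient of $t^n$ involves only the terms of $u$ of degree less than $n$. The usual rules hold: $(F[u])'=(1+u')F'[u]$, and $F[v+w]-F[v]-F'[v]w\in w^2\cP$.

\begin{lemma}\label{lem:formal}
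There is a unique $u\in t\cP$ such that $\mean u=0$ and $\nabla^2u=g[u]$. Define
\[
\Phi=\big\langle\tfrac12(\nabla u)^2+G[u]\big\rangle=\sum_{n\ge1}\Phi_nt^n .
\]
Then $\Phi_n$ is a rational function of $q$ whose poles in $\PP$ are roots of unity of order at most $n$. It satisfies $\Phi_n(1/q)=\Phi_n(q)$ and $\overline{\Phi_n(q)}=\Phi_n(1/\bar q)$. Moreover, coefficient by coefficient,
\begin{equation}\label{eq:dPhi}
\partial_\om\Phi=\mean{u^+(u')^-}.
\end{equation}
\end{lemma}

\begin{proof}
The conditions $\mean u=0$ and $\nabla^2u=g[u]-\mean{g[u]}$ determine $u$ degree by degree. They show that $u_{n,k}$ is a polynomial in the quantities $(q^l-2+q^{-l})^{-1}$, $1\le l\le n$, and that $u$ is real if $\om$ is real. The three series $\nabla^2u$, $u'\nabla^2u$ and $(1+u')g[u]=(G[u])'$ have zero mean; for the second, use $\mean{u'\nabla^2u}=-\mean{(\nabla u)'\nabla u}$. Hence
\[
0=\big\langle(1+u')(g[u]-\nabla^2u)\big\rangle=\mean{1+u'}\,\mean{g[u]}=\mean{g[u]},
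\]
so that $\nabla^2u=g[u]$.

It follows that $\Phi=\mean{G[u]-\frac12u\,g[u]}$, so $\Phi_n$ is a polynomial in the same quantities. This gives the statement on poles and the first symmetry. The second symmetry holds because $\Phi_n$ is real on the unit circle, away from its poles.

Finally, with $\dot u=\partial_\om u$ we have $\partial_\om(\nabla u)=\nabla\dot u+\frac12\big((u')^++(u')^-\big)$. Therefore
\[
\partial_\om\Phi=\big\langle\dot u\,(g[u]-\nabla^2u)\big\rangle+\tfrac12\big\langle(u^+-u^-)\big((u')^++(u')^-\big)\big\rangle .
\]
The first term vanishes. The second equals $\mean{u^+(u')^-}$, by integration by parts.
\end{proof}

\subsection{Bounding $n$ coefficients by the first $n/2$}
Fix $n\ge1$ and $r\ge1$, and suppose that $q\in W_n$. For $j=0,1,2$ set
\[
|f|_j=\sum_{m\le n}\ \sum_{|k|\le m}|f_{m,k}|\,r^m\,e^{j\pi|k||\IM\om|}.
\]
These seminorms are submultiplicative, increase with $j$, and vanish on $t^{n+1}\cP$. They satisfy $|f^\pm|_j\le|f|_{j+1}$. Put $\Lambda=2Mn^{1+\tau}$. Since $|2\sin\pi k\om|=e^{\pi|k||\IM\om|}d_{|k|}(q)$ for $k\neq0$, we have
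\[
|f-\mean f|_{j+1}\le\Lambda|\nabla f|_j,\qquad j=0,1 .
\]
We need this with a weighted mean:
\begin{equation}\label{eq:poincare}
\text{if }\ \mean{\chi f}=0\ \text{ and }\ |\chi-1|_{j+1}\le\tfrac12,\ \text{ then }\ |f|_{j+1}\le2\Lambda|\nabla f|_j .
\end{equation}
Indeed, $\mean f=-\mean{(\chi-1)f}$ then has seminorm at most $\frac12|f|_{j+1}$.

\begin{lemma}\label{lem:half}
Let $v$ be the sum of the terms of $u$ of degree at most $n/2$. If $|v'|_2\le\frac18$, then
\[
|u-v|_2\le8\Lambda^2\,\big|g[v]\big|_0 .
\]
\end{lemma}

\begin{proof}
Let $N=\lfloor n/2\rfloor$, $w=u-v$, $\ell=1+v'$ and $F=g[v]-\nabla^2v$. Up to degree $N$, the series $g[v]$ agrees with $g[u]=\nabla^2u$. Thus $F$ is $g[v]$ with its terms of degree at most $N$ deleted, and $|F|_0\le|g[v]|_0$.

Write $\equiv$ for equality modulo $t^{n+1}$. Both $w$ and $F$ lie in $t^{N+1}\cP$, so $w^2\equiv wF'\equiv0$. The equation for $u$ and the derivative of the definition of $F$ give
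\[
\nabla^2w\equiv g'[v]\,w+F,\qquad \nabla^2\ell=g'[v]\,\ell-F' .
\]
Hence $\ell\,\nabla^2w-w\,\nabla^2\ell\equiv\ell F$. Following \cite{LM}, put
\[
z=w/\ell,\qquad b=\ell^+\ell^-,\qquad y=b\,\nabla z=\ell^-w^+-\ell^+w^- .
\]
Expanding the last expression, we find
\[
\nabla y=\ell\,\nabla^2w-w\,\nabla^2\ell\equiv\ell F .
\]

We have $|\ell-1|_2\le\frac18$, so $|b-1|_1\le(\frac98)^2-1<\frac13$ and $|b^{-1}-1|_1\le\frac12$. Also $\mean{b^{-1}y}=\mean{\nabla z}=0$ and $\mean{\ell z}=\mean w=0$. Applying \eqref{eq:poincare} to $y$ and to $z$ gives
\[
|y|_1\le2\Lambda|\ell F|_0\le\tfrac94\Lambda|F|_0,\qquad |z|_2\le2\Lambda|b^{-1}y|_1\le3\Lambda|y|_1 .
\]
Therefore $|w|_2\le\frac98|z|_2\le\frac{243}{32}\Lambda^2|F|_0\le8\Lambda^2|g[v]|_0$.
\end{proof}

\subsection{The induction}
Write $\|g\|=\|g\|_{R_1}$ and set
\[
\sigma=\min\Big(\frac{\pi R_1}2,\frac18\Big),\qquad
C=2\pi\sum_{m\ge1}m^{3+2\tau}e^{-\sigma\sqrt m/4},\qquad
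c_0=\frac{\sigma^2}{64C},\qquad
\varepsilon=\frac{64M^2\|g\|}{\sigma}.
\]
From now on we assume \eqref{eq:small}, which reads $C\varepsilon\le\sigma$.

We have $|\hat G_k|\le|\hat g_k|\le\|g\|e^{-4\sigma|k|}$. Suppose that $r\le e^{2\sigma}$ and that $v\in t\cP$ satisfies $\mean v=0$ and $|v'|_2\le\sigma$. Then $2\pi|v|_2\le\sigma$, and \eqref{eq:comp} gives
\begin{equation}\label{eq:gv}
\big|g[v]\big|_0,\ \big|G[v]\big|_0\ \le\ \|g\|\sum_{k\ne0}e^{(-4\sigma+2\sigma+\sigma)|k|}\ \le\ \frac{2\|g\|}\sigma .
\end{equation}

\begin{proposition}\label{prop:bound}
For all $n\ge1$ and all $\om\in\C\setminus\Q$ with $E(\om)\in W_n$,
\begin{equation}\label{eq:an}
a_n:=\sum_{|k|\le n}|u_{n,k}|\,e^{2\pi|k||\IM\om|}\le\varepsilon\,n^{2+2\tau}e^{-\sigma(n+\sqrt n)} .
\end{equation}
Moreover $|\Phi_n|\le e^{-\sigma n}$ on $W_n$.
\end{proposition}

\begin{proof}
The sets $W_m$ decrease, so by induction we may assume \eqref{eq:an} at $\om$ for all indices $m\le n/2$. (For $n=1$ there are none, and $v=0$ below.) Choose
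\[
r=e^{\sigma(1+1/\sqrt n)}\le e^{2\sigma}.
\]
For $m\le n/2$ we have $m/\sqrt n\le\sqrt{m/2}\le\frac34\sqrt m$. Hence the truncation $v$ of Lemma~\ref{lem:half} satisfies
\[
|v'|_2\le2\pi\sum_{m\le n/2}m\,a_m\,r^m\le2\pi\varepsilon\sum_{m\le n/2}m^{3+2\tau}e^{\sigma(m/\sqrt n-\sqrt m)}\le C\varepsilon\le\sigma .
\]
Lemma~\ref{lem:half} and \eqref{eq:gv} now give
\[
a_n\,e^{\sigma(n+\sqrt n)}=a_nr^n\le|u-v|_2\le8\Lambda^2\cdot\frac{2\|g\|}\sigma=\varepsilon\,n^{2+2\tau},
\]
which closes the induction.

Next take $r=e^\sigma$. By \eqref{eq:an} for the indices $m\le n$,
\begin{equation}\label{eq:uprime}
|u'|_2\le C\varepsilon\le\sigma .
\end{equation}
Thus $|\nabla u|_0\le2|u|_1\le\sigma$. By \eqref{eq:gv}, and since $C>1$, we also have $|G[u]|_0\le2\|g\|/\sigma\le\varepsilon\le\sigma$. Consequently
\[
|\Phi_n(q)|\,e^{\sigma n}\le|\Phi|_0\le\tfrac12\sigma^2+\sigma\le1 .
\]
The points $q=E(\om)$ with $\om\notin\Q$ are dense in $W_n$, and $\Phi_n$ has no pole in $W_n$. So the bound holds on all of $W_n$.
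\end{proof}

\section{Proof of Theorem~\ref{th:main}}\label{sec:proof}

With $c_0$ as above, define
\[
\tilde\Phi=\sum_{n\ge1}\Phi_n,\qquad \Phi_\beta^\C=\tilde\Phi\circ E .
\]
By Lemma~\ref{lem:formal} and Proposition~\ref{prop:bound}, the functions $\Phi_n$ satisfy the hypotheses of Lemma~\ref{lem:sum}. Hence $\tilde\Phi\in\Chol(K_M)$ and $\Phi_\beta^\C\in\Chol(A_M^\C)$. The symmetries of the $\Phi_n$ give (ii). The set $A_M^\C$ contains $\{|\IM\om|\ge\frac12\}$, because $A_M^\R$ is nonempty and invariant under integer translations, and $\tilde\Phi$ is continuous at $0$ and $\infty$. This gives (iii). It remains to identify $\beta_\C$ and its derivative at real frequencies.

\begin{proposition}\label{prop:beta}
For $\om\in A_M^\R$ we have $\beta_\C(\om)=\beta(\om)$ and $\beta_\C'(\om)=\beta'(\om)$.
\end{proposition}

\begin{proof}
Such an $\om$ is irrational, and $E(\om)$ lies in every $W_n$. The series in $\cP$ with $\sum|f_{m,k}|<\infty$ form a Banach algebra. By \eqref{eq:uprime} it contains $u$ and $u'$, and by the estimate in \eqref{eq:gv} the sums \eqref{eq:comp} defining $g[u]$ and $G[u]$ converge normally in it. We may therefore set $t=1$ in Lemma~\ref{lem:formal}. We obtain a real $1$-periodic $C^1$ solution $\bu$ of \eqref{eq:curve} with $|\bu'|\le\frac18$. Put $U(\theta)=\theta+\bu(\theta)$. The definition of $\Phi$ gives the first formula below, and \eqref{eq:dPhi}, with termwise differentiation, gives the second:
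\begin{equation}\label{eq:formulas}
\beta_\C(\om)=\int_0^1h\big(U(\theta),U(\theta+\om)\big)\,d\theta,\qquad
\beta_\C'(\om)=\om+\int_0^1\bu(\theta+\om)\,\bu'(\theta)\,d\theta .
\end{equation}

The increasing diffeomorphism $\varphi(x)=U(U^{-1}(x)+\om)$ satisfies $\varphi(x)-2x+\varphi^{-1}(x)=g(x)$. Let $S$ be a primitive of the $1$-periodic function $x-\varphi^{-1}(x)$. Then $S(x)-px$ is bounded, where $p$ is the mean of that function. Substituting $x=U(\theta)$ and integrating by parts, we get
\[
p=\int_0^1\big(\om+\bu(\theta)-\bu(\theta-\om)\big)\big(1+\bu'(\theta)\big)\,d\theta=\beta_\C'(\om).
\]

The function $H(x,x')=h(x,x')+S(x)-S(x')$ has partial derivatives
\[
\partial_1H=\varphi(x)-x',\qquad \partial_2H=\varphi^{-1}(x')-x .
\]
Both vanish on the graph of $\varphi$, so $H$ equals a constant $H_0$ there. Since $\partial_2H$ has the sign of $x'-\varphi(x)$, we have $H\ge H_0$ everywhere. Thus every configuration satisfies
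\[
\sum_{N_1\le j<N_2}h(x_j,x_{j+1})\ge(N_2-N_1)H_0+S(x_{N_2})-S(x_{N_1}),
\]
with equality for the orbit $x_j=U(j\om)$ of $\varphi$. This orbit is therefore a minimal configuration of rotation number $\om$. By (A), \eqref{eq:formulas} and the equidistribution of $j\om$ modulo $1$, we get $\beta(\om)=\beta_\C(\om)$.

Now apply the same inequality to a minimal configuration of an arbitrary rotation number $\om'$. It gives $\beta(\om')\ge H_0+p\,\om'$, with equality at $\om'=\om$. By (B), $\beta'(\om)=p=\beta_\C'(\om)$.
\end{proof}

This completes the proof of Theorem~\ref{th:main}.

\appendix
\section{Proof of Lemma~\ref{lem:sum}}

Put $\delta_k=M^{-1}k^{-1-\tau}<\frac12$. We first show that $d_k\ge\delta_k$ on $K_M$, which gives $K_M\subset W_n$. This is clear at $0$ and $\infty$. By symmetry it suffices to consider $q=E(\om)$ with $\om\in A_M^\C$ and $s=\IM\om\ge0$, for which $d_k(q)=|q^k-1|$. Choose $\om_*\in A_M^\R$ with $|\om-\om_*|\le\sqrt2\,s$. Then $|E(k\om_*)-1|\ge4\operatorname{dist}(k\om_*,\Z)\ge4\delta_k$. If $ks\le\delta_k/3$, then
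\[
|q^k-1|\ge4\delta_k-2\pi k|\om-\om_*|\ge4\delta_k-9ks\ge\delta_k .
\]
Otherwise $|q^k-1|\ge1-e^{-2\pi ks}\ge1-e^{-2\delta_k}\ge\delta_k$.

Next, $d_k$ equals $|q^k-1|$ for $|q|\le1$ and $|q^{-k}-1|$ for $|q|\ge1$. Hence $d_k$ is $k$-Lipschitz on $\C$, and $d_k\circ E$ is $2\pi k$-Lipschitz on $\C$. Put $\rho_n=(13Mn^{2+\tau})^{-1}$, so that $2\pi k\rho_n<\delta_k/2$ for $k\le n$. Let $(X,f_n)$ be either $(K_M\cap\C,\psi_n)$ or $(A_M^\C,\psi_n\circ E)$. In both cases $f_n$ is holomorphic and bounded by $e^{-\sigma n}$ on the $\rho_n$-neighbourhood of $X$.

The quotient $\Omega f_n$ is thus continuous on $X\times X$, with $\Omega f_n(z,z)=f_n'(z)$, and
\[
|\Omega f_n(z,z')|\le4e^{-\sigma n}/\rho_n .
\]
Indeed, for $|z-z'|\le\rho_n/2$ this follows from Cauchy's inequality on the segment $[z,z']$, and for $|z-z'|>\rho_n/2$ it follows from the bound on $f_n$. These bounds are summable in $n$, so $\sum f_n$ and $\sum\Omega f_n$ converge uniformly. Therefore $\sum f_n\in\Chol(X)$, with derivative $\sum f_n'$. Since $\psi(1/q)=\psi(q)$, the first choice of $X$ also covers the chart at infinity. \qed

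\end{document}
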